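\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\begin{document}

\title{A transitive, $\mu$-equicontinuous cellular automaton that is not mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every topologically transitive cellular automaton is weakly mixing, and it has been an open problem whether it must be mixing. We show that it need not be. Our example is a reversible one-dimensional cellular automaton on a full shift. It is also $\mu$-locally periodic, and hence $\mu$-equicontinuous, for every Bernoulli measure $\mu$ of full support. As a corollary, transitivity does not imply ergodicity for the uniform measure, and it is even compatible with discrete rational spectrum.
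\end{abstract}
\tableofcontents

\section{Introduction}

A cellular automaton (CA) is a continuous self-map $F$ of a full shift $\mathcal{A}^{\mathbb{Z}}$ that commutes with the shift. A surjective CA preserves the uniform Bernoulli measure \cite{Hedlund}. Its place between order and chaos can therefore be described either topologically or measure theoretically.

On the ordered side, Gilman \cite{Gilman} introduced $\mu$-equicontinuity. Garc\'{\i}a-Ramos \cite{GR} proved that on Cantor spaces it agrees with the notion of Huang--Lu--Ye \cite{HLY}. He also singled out the $\mu$-locally periodic systems and showed that for invariant measures they have discrete rational spectrum. There are sensitive CA that are $\mu$-equicontinuous \cite{Gilman,Tisseur,GRlimit}, but these examples are not surjective. One would like to know how much topological chaos is compatible with $\mu$-equicontinuity when $F$ is surjective and $\mu$ is uniform.

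On the chaotic side, notions that differ for general dynamical systems tend to coincide for CA. Moothathu \cite{Moothathu} proved that every transitive CA is weakly mixing. For linear CA transitivity is equivalent to ergodicity \cite{CFMM}, and for group CA it is also equivalent to topological and measure theoretical mixing \cite{CDM}. Whether every transitive CA is topologically mixing has remained open; the problem is stated for example in \cite{Chemlal} and, recently, in \cite{KKP}.

We construct a reversible CA that is transitive and not mixing, and that is $\mu$-locally periodic for every fully supported Bernoulli measure (Theorem \ref{main}). So transitivity implies neither mixing nor ergodicity, in any dimension (Corollary \ref{cor}).

For each pair of words $u,v$ our CA has a finite periodic pattern in which a long machine absorbs $u$ letter by letter, puts $v$ in its place, and later does the opposite. This gives transitivity. Long machines are rare and have a short reach, and this gives local periodicity. The difficulty is to prevent mixing. Since $u$ may itself contain machines, one machine must be able to stop another. But if a machine could be stopped for an arbitrary time, then $v$ could be made to appear at an arbitrary time. We arrange two things. A rewriting machine can be stopped only while it hides every cell on which it works. And unless a larger machine rewrites it, the interruption lasts a multiple of its period, however malformed the interrupting machine may be.

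Three standard devices are used: Bennett's computation with a history track \cite{Bennett}, the reversal of time where a reversible machine halts (as in \cite{KO}), and the use of the recursion theorem to let a local rule know itself (as in \cite{Gacs,DRS}).

Section 2 contains the definitions and the statement of the results. In Section 3 we build the CA. In Section 4 we study its orbits and prove the results.

\section{Transitivity and local periodicity}

Throughout, $\mathcal{A}$ is a finite set. The elements of $\mathcal{A}^{\mathbb{Z}}$ are \textbf{configurations} and the integers are \textbf{cells}. A CA is \textbf{reversible} if it is bijective.

\begin{definition}
A CA $F$ is \textbf{transitive} if for all nonempty open sets $U,V$ there is $t>0$ with $F^{t}U\cap V\neq\varnothing$. It is \textbf{mixing} if this holds for all large $t$, and \textbf{weakly mixing} if $F\times F$ is transitive.
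\end{definition}

\begin{definition}
Let $\mu$ be a Borel probability measure. We say $F$ is $\mu$\textbf{-equicontinuous} if for $\mu$-almost every $x$ and every $m$,
\[
\lim_{n\rightarrow\infty}\mu\left(  (F^{t}y)_{[-m,m]}=(F^{t}x)_{[-m,m]}\text{ for all }t\geq0\ \middle|\ y_{[-n,n]}=x_{[-n,n]}\right)  =1.
\]
We say $F$ is $\mu$\textbf{-locally periodic} if for $\mu$-almost every $x$ and every cell $p$ the sequence $((F^{t}x)_{p})_{t\geq0}$ is periodic.
\end{definition}

\begin{theorem}
[\cite{GR}]\label{gr}If $F$ is $\mu$-locally periodic then it is $\mu$-equicontinuous. If in addition $\mu$ is $F$-invariant, then $L^{2}(\mu)$ is spanned by eigenfunctions whose eigenvalues are roots of unity.
\end{theorem}

The next two results are proved in Section \ref{proofs}.

\begin{theorem}
\label{main}There are a finite set $\mathcal{A}$, two letters $z,z^{\ast}\in\mathcal{A}$ and a reversible CA $F$ on $\mathcal{A}^{\mathbb{Z}}$ with the following properties.

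1) $F$ is transitive.

2) There are times $T_{1}<T_{2}<\dots$ such that $(F^{T_{k}}x)_{0}\neq z^{\ast}$ for all $k$ whenever $x_{-1}=x_{0}=z$. In particular $F$ is not mixing.

3) $F$ is $\mu$-locally periodic for every Bernoulli measure $\mu$ of full support.
\end{theorem}

\begin{corollary}
\label{cor}For every $d\geq1$ there is a reversible CA on $\mathcal{A}^{\mathbb{Z}^{d}}$ that is weakly mixing and not mixing, and that, for the uniform measure $\mu$, is $\mu$-equicontinuous, has discrete rational spectrum and is not ergodic.
\end{corollary}

\section{The automaton}

\subsection{Reversible machines}

A \textbf{machine} has a finite set of states and a finite alphabet $\Sigma\supset\{0,1,2\}$. It works on a tape of fixed extent, and its head lies between two cells or at an end. In one step it reads a bounded number of cells around the head, noticing whether the tape ends there. It rewrites them, changes its state and moves by at most one cell. The step is a partial map $f$, and the machine \textbf{halts} where $f$ is undefined. The machine is \textbf{reversible} if $f$ is injective and $f^{-1}$ is a map of the same kind.

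Our machine will have sixteen \textbf{port states}. A port state has a \textbf{type} $\alpha$, $\beta$, $\gamma$ or $\delta$, a \textbf{colour} $0$ or $1$, and a \textbf{side} $1$ or $2$. The machine is \textbf{at a port} if its state $q$ is a port state and the letter to the left of the head is $1$ or $2$. On a finite tape the letters around the head then form a word
\[
0^{a}\,w\downarrow0^{b},\qquad w\in\{1,2\}^{+},
\]
where $\downarrow$ is the head and $w$, $a$, $b$ are maximal. This word is the \textbf{segment}. Put $\varepsilon=1$ if it reaches the left end of the tape and $\varepsilon=0$ otherwise. The \textbf{port} is $\xi=(q,w,a,b,\varepsilon)$, and its \textbf{length} is $|\xi|=a+|w|+b$.

We consider permutations $g$ of the set of ports that change only $q$ and $w$ and preserve $|w|$, together with integers $R(\xi)>r(\xi)\geq0$. Programs are multitape Turing machines. They receive $a,b$ in unary and write $R,r$ in binary.

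\begin{lemma}
\label{machine}There are polynomials $E$ and $\tau$ with the following property. From any programs clocked to run in time $O(|\xi|)$ one can effectively construct a reversible machine $M$ such that:

(i) On a finite tape, $M$ always halts or comes to a port.

(ii) Suppose the programs compute $g,g^{-1},R,r$ as above. Then from a port $\xi$ the machine comes to the port $g(\xi)$ after exactly
\[
D(\xi)=E(|\xi|,b)+R(\xi)\tau(|\xi|)+r(\xi)\geq|\xi|
\]
steps. In between it uses no port state, it changes only the segment, and what it does depends only on $\xi$.
\end{lemma}

\begin{proof}
Call a length preserving partial map on words \textit{regular} if its graph is recognized by a finite automaton that reads the two words in parallel. We first explain how to apply a regular partial injection $\varphi$ to a word $W$ whose end cells are marked.

A pass to the right writes at each cell, on a blank track, the set of states the automaton can reach on the preceding letters of $W$. A pass to the left writes the set of states from which it can accept on the following letters. These sets and the letter of $W$ determine the letter of $\varphi(W)$, which is written on another track. Two more passes erase the sets. Four similar passes for $\varphi^{-1}$ erase $W$ and put $\varphi(W)$ in its place. Every symbol written or erased is determined by neighbouring symbols, so each step is locally invertible. The machine halts if it meets anything unexpected. These eight passes form a \textit{round}. Its duration $\tau(|W|)$ does not depend on $\varphi$.

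Let $n=|\xi|$. From a port, $M$ runs over the segment to the right and then to the left. It replaces the letters by work letters that retain $\xi$, and marks the ends. It then performs rounds. Finally it runs the first procedure backwards, using new states. Let $cn$ bound the running time of the programs, and store $c$ symbols of each of their tapes in one cell. The first letter of the segment records which of the following phases is in progress.

\begin{enumerate}
\item $n$ rounds. Each makes $c$ steps of the computation of $g(\xi),R,r$, and records the transitions used in the next empty cell of a history track.

\item $R$ rounds. Each increments a binary counter. In the first $r$ of them a flag in the first letter makes $M$ wait for one extra step.

\item One round that erases the counter, which now equals $R$, and copies $g(\xi)$ to a blank track.

\item $n$ rounds that undo phase 1, and one that exchanges $\xi$ and $g(\xi)$.

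\item $2n+1$ rounds that compute $g^{-1}$ as in phase 1, use the result to erase $\xi$, and undo the computation.
\end{enumerate}

Each of these operations is a regular partial injection. The beginning and the end of a phase can be recognized from its counter or its history track. So together they form one regular partial injection $\varphi$, and (ii) holds with a polynomial $E$ independent of the programs.

For (i), start from arbitrary contents of a finite tape. Every pass is monotone, and a complete round applies $\varphi$ to the word between two marks. In each phase the counter or the length of the history is strictly monotone, and the phases come in a fixed order. So only finitely many rounds can be performed before $M$ halts or comes to a port.
\end{proof}

\subsection{Blocks}\label{blocks}

Let $M$ be a machine given by Lemma \ref{machine}. The alphabet $\mathcal{A}$ consists of the \textbf{left letters}, which are the elements of $\Sigma$, and of the following \textbf{right letters}.

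\begin{itemize}
\item Letters $q^{+}$ and $q^{-}$ for each state $q$ of $M$. The \textbf{calling} letters are all the $q^{-}$, and the $q^{+}$ with $q$ of type $\gamma$ or $\delta$. For each calling letter $h$ there is an additional letter $\hat{h}$.

\item A set $P$ made of a \textbf{barred} copy $\bar{\sigma}$ of each $\sigma\in\Sigma$, a \textbf{marker} $[\sigma,h]$ for each $\sigma\in\Sigma$ and each calling $h$, and two further letters.

\item A copy $P^{\prime}=\{e^{\prime}:e\in P\}$. The copies of the two further letters are $z$ and $z^{\ast}$.
\end{itemize}

In a configuration, a right letter preceded by a left letter is a \textbf{head}. All other right letters are \textbf{idle}. A \textbf{block} is a maximal run of left letters together with the head that follows it. Its first cell is its \textbf{wall}, and its other left letters are \textbf{free}. The \textbf{tape} of the head consists of the free letters of its block and of the run of barred letters that follows the head. A head moves left by $\sigma h\rightarrow h\bar{\sigma}$ with $\sigma$ free, and right by $h\bar{\sigma}\rightarrow\sigma h$.

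Let $O$ be the union of $P$ and the set of calling letters. A block is \textbf{open} if it has no free letter and its head is in $O$. Note that $z,z^{\ast}\notin O$.

We define a CA $S$ by letting every head act as follows.

\begin{itemize}
\item[(S1)] A head $e\in P$ moves left if it can, and otherwise becomes $e^{\prime}$. A head $e^{\prime}\in P^{\prime}$ moves right if it can, and otherwise becomes $e$.

\item[(S2)] A head $q^{+}$ makes a step of $f$ on its tape and keeps its sign, or becomes $q^{-}$ if $f$ is undefined. A head $q^{-}$ makes a step of $f^{-1}$ and keeps its sign, or becomes $q^{+}$ if $f^{-1}$ is undefined. For a calling letter $h$ this rule is applied by $\hat{h}$ and not by $h$. The result never has a hat.

\item[(S3)] For a calling head $h$ we put $\sigma h\rightarrow\bar{0}\,[\sigma,h]$ if $\sigma$ is free, and $h\rightarrow\hat{h}$ if there is no free letter. Overriding (S1), a head $\bar{0}^{\prime}$ followed by a marker acts by $\bar{0}^{\prime}[\sigma,h]\rightarrow\sigma\hat{h}$.
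\end{itemize}

Thus a calling head with $i$ free letters makes an \textbf{excursion} of $2i+1$ steps to the wall and back. During the excursion the block is open exactly once.

The rules (S1) and (S2) are injective, and the only heads they do not produce are the $\hat{h}$. The rule (S3) removes the transition $\bar{0}^{\prime}[\sigma,h]\rightarrow\bar{0}[\sigma,h]$, produces its target from $\sigma h$, and produces the $\hat{h}$. So each head is moved by a local bijection. Different heads change disjoint cells, no wall changes, and the cell before a wall keeps a right letter. Hence $S$ is a reversible CA.

Now choose an injection $y\mapsto\langle y\rangle$ of $\mathcal{A}$ into $\{1,2\}^{m}$ for some $m$. A second CA $\pi$ acts only on heads $q^{+}$ that are at a port. We denote such a head by its type. Its colour and side are kept unless we say otherwise.

\begin{itemize}
\item[($\pi$1)] The words
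\[
\langle y\rangle\,\alpha\,y\quad\longleftrightarrow\quad0\,\langle y\rangle\,\beta
\]
are exchanged, provided the displayed letters before the head are free and either $y$ is a right letter or the letter following the word is in $O$.

\item[($\pi$2)] A head $\alpha$ to which ($\pi$1) does not apply changes colour. At a place where ($\pi$1) would not apply to a head $\beta$, the heads $\beta$ and $\delta$ are exchanged.
\end{itemize}

In ($\pi$1) we say the block \textbf{absorbs} $y$ (from left to right) or \textbf{releases} $y$ (from right to left). An absorbed letter is either idle or the wall of an open block. The head of an open block is not at a port. So the operations of different heads do not overlap or change one another's conditions, and $\pi$ is an involution. We put
\[
F=S\circ\pi.
\]
A block \textbf{arrives at} the port it has before $\pi$ is applied and \textbf{leaves} the port it has afterwards.

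We will use two consequences of the rules.

\begin{remark}
\label{idle}An idle $z$ remains an idle $z$ until it is absorbed. Indeed it belongs to no tape, it is not a marker, and no left letter can be released in front of it.

No rule looks across an idle $z$. So a cell that holds $z$ at all times separates two independent evolutions.
\end{remark}

\subsection{Plans}

It remains to choose $g$, $R$ and $r$. They are read from the output of a fixed multitape machine, the \textbf{printer}, which is run on an input $I$. It prints lines of two kinds: \textbf{instructions} $(\xi,\xi^{\prime},R,r)$ and \textbf{moduli} $T$.

Given a port $\xi$, run the printer for $\lfloor\sqrt{|\xi|}\rfloor$ steps. Let $T(|\xi|)$ be the last modulus printed, or $1$ if there is none. If an instruction beginning with $\xi$ has been printed, we put $g(\xi)=\xi^{\prime}$ and take its $R$ and $r$. Otherwise we use the \textbf{default}:

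\begin{itemize}
\item the types $\alpha$ and $\gamma$ are exchanged, a port of type $\beta$ changes colour, and a port of type $\delta$ is fixed;

\item $R=T(|\xi|)$, and $r<R$ is chosen so that $T(|\xi|)$ divides $D(\xi)$.
\end{itemize}

For $g^{-1}$ we search the second entries of the instructions instead. All this takes linear time. So, whatever is printed, we obtain a reversible CA $F_{I}$. Its description (the local rule, the names of the letters and the code $\langle\cdot\rangle$) is computable from $I$.

The printer begins by running $I$ as a program, and reads the output as the description of a CA. By Kleene's recursion theorem \cite{Rogers} there is a program $I$ whose output is the description of $F_{I}$. We fix it and write $F=F_{I}$. Thus in what follows the printer knows $F$.

\begin{definition}
Place a word $x$ ending in $z$ in a background of $z$'s. We say $x$ is \textbf{closed} if the cell of its last letter holds $z$ at all times $t\geq0$.
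\end{definition}

The background then never changes, so $F$ permutes the closed words of each length. In particular each of them is periodic, and closedness is decidable.

\begin{definition}
A \textbf{script} of length $s$ for a word $u$ consists of closed words $x_{0},\dots,x_{s-1}$ with $|x_{i}|=s-i$ and $x_{0}=zuz\dots z$, of letters $y_{1},\dots,y_{s}$, and of integers $d_{1}=0,d_{2},\dots,d_{s}\geq0$ such that
\[
F^{d_{i}}x_{i-1}=y_{i}x_{i}\qquad(1\leq i\leq s).
\]
Here $x_{s}$ is empty, and we require that $y_{i}$ is a right letter or that $x_{i}$ begins with a letter of $O$. We let $b_{i}$ be the number of letters $\bar{0}$ at the beginning of $x_{i}$.
\end{definition}

Note that $y_{1}=y_{s}=z$ and $b_{0}=b_{s}=0$. The initial letters $\bar{0}$ of $x_{i}$ are not changed by $F$.

Enumerate the pairs $(u_{k},v_{k})$, $k\geq1$, of words of equal length, and put $T_{0}=1$. At stage $k$ the printer searches for scripts for $u_{k}$ (side $1$) and $v_{k}$ (side $2$) with a common length $s=s_{k}$. If it finds them, it computes a common multiple $L$ of $T_{k-1}$ and of the periods of all the words $x_{i}$ of both scripts. It then chooses a large integer $n=n_{k}$.

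For each colour and each side, using the script of that side, define the \textbf{planned ports of order }$k$ by
\begin{align*}
\alpha_{i}  &  =(\alpha,\langle y_{i+1}\rangle,n+i,b_{i},1) & (0  &  \leq i<s),\\
\beta_{i}  &  =(\beta,\langle y_{i}\rangle,n+i,b_{i},1) & (1  &  \leq i\leq s).
\end{align*}
Let $\gamma_{i}$ be $\alpha_{i}$ with type $\gamma$, and let $\delta_{s}$ be $\beta_{s}$ with type $\delta$. A port $\beta_{s}$ of colour $0$ is called a \textbf{top}. The printer prints the following instructions. They all have $R=L$, and $r<L$ is chosen to satisfy the stated congruence modulo $L$, if there is one.

\begin{itemize}
\item For $1\leq i<s$ and both colours: $\beta_{i}\mapsto\alpha_{i}$ with $D\equiv d_{i+1}$; $\alpha_{i}\mapsto\beta_{i}$ with $D\equiv-d_{i+1}$; and $\gamma_{i}\mapsto\gamma_{i}$.

\item For colour $0$: $\alpha_{0}\mapsto\alpha_{0}$ with $D\equiv0$; $\gamma_{0}\mapsto\gamma_{0}$; $\beta_{s}\mapsto\delta_{s}$; and $\delta_{s}\mapsto\beta_{s}$ \textit{of the other side}.

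\item For colour $1$: $\beta_{s}\mapsto\beta_{s}$ with $D\equiv0$.
\end{itemize}

Let $N_{k}$ be the sum of $D$ over the ports $\alpha_{i},\beta_{i},\delta_{s}$ of colour $0$ on both sides, plus the duration of two excursions with $n+s+m$ free letters. The printer prints the modulus $T_{k}=N_{k}T_{k-1}$ and goes on to stage $k+1$.

Once the scripts and $L$ are known, these lines can be computed in time polynomial in $\log n$ and in the time already spent. The printer counts its own steps. So it can, and does, choose
\begin{equation}
n_{k}>T_{k-1}+s_{k}+m+2 \label{nk}
\end{equation}
so large that stage $k$ ends within $\sqrt{n_{k}}$ steps. Then the lines of stage $k$ are available at every port of length at least $n_{k}$. In particular
\begin{equation}
T_{k}\text{ divides }T(|\xi|)\text{ whenever }|\xi|\geq n_{k}. \label{div}
\end{equation}

Different stages concern different ports, because $T_{k}>n_{k}+s_{k}$. The instructions of a stage permute a set of ports that is invariant under the default. So $g$ is a permutation and Lemma \ref{machine}(ii) applies.

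We do not yet know that every search succeeds. The lemmas below are valid whether finitely or infinitely many stages are completed.

\section{Orbits}

We consider only configurations with arbitrarily long runs of $z$ on both sides of the origin. They form an invariant set, and their blocks and tapes are finite.

To construct scripts we will need to interfere with an orbit. A \textbf{deletion} replaces by $z$ a letter that has only $z$'s to its left and is idle or the wall of an open block. A \textbf{trajectory} is an $F$-orbit $(x^{t})_{t\in\mathbb{Z}}$ in which, at times $t\geq0$, finitely many deletions may be made before $F$ is applied. A deletion creates no block and affects no other block.

\subsection{Cycles}

Consider the stage $k$, a left letter $\sigma$, and the word
\begin{equation}
\sigma\,0^{n}\langle z\rangle\,\alpha\,x_{0}, \label{start}
\end{equation}
where $\alpha$ has colour $0$ and side $1$, and $x_{0}$ belongs to side $1$.

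\begin{lemma}
\label{cycle}Suppose that the word (\ref{start}) is preceded by a right letter and followed by a letter other than $\bar{0}$. As long as its wall is not absorbed or deleted, these conditions persist and the word evolves independently of the other cells. It returns after $N_{k}$ steps, and on the way it passes through the word (\ref{start}) of side $2$. Its first block is open only when the word is
\begin{equation}
\sigma\,\bar{0}^{\,n+s+1}\,W, \label{sealed}
\end{equation}
where $W$ consists of $m-1$ barred letters and a marker.
\end{lemma}

\begin{proof}
The block is at $\alpha_{0}$ and absorbs $y_{1}$. Suppose it has just absorbed $y_{i}$ and the rest of the word is $x_{i}$. Then it leaves $\beta_{i}$. The rest evolves as a closed word, except that $M$ borrows and restores its initial letters $\bar{0}$. So when the block arrives at $\alpha_{i}$ the rest is $F^{d_{i+1}}x_{i}=y_{i+1}x_{i+1}$, and $y_{i+1}$ is absorbed.

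In this way the block reaches the top. It goes to $\delta_{s}$, makes an excursion, and arrives at the top of side $2$. From here on we use the script of side $2$. The block releases $y_{s}$. After it releases $y_{i+1}$, the rest is $F^{d_{i+1}}x_{i}$ and the block leaves $\alpha_{i}$. When it arrives at $\beta_{i}$ the rest is therefore $x_{i}$, and $y_{i}$ is released. After $y_{1}$ is released, the step $\alpha_{0}\mapsto\alpha_{0}$ takes a multiple of $L$, and we obtain the word (\ref{start}) of side $2$. The second half of the cycle is symmetric. The only calling letter used by the block is $\delta$, and its excursion gives (\ref{sealed}).

The cell before the wall always holds a right letter. So does the last cell of the word. Hence the next cell is idle or a wall, and no head outside the word can change it. A head inside the word uses that cell only to see that $b=0$ at $\beta_{s}$ and $\delta_{s}$, and does not change it.
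\end{proof}

\begin{definition}
An interval is \textbf{active of order }$k$ if it carries one of the words of such a cycle, preceded by a right letter and followed by a letter other than $\bar{0}$. The words (\ref{sealed}) are called \textbf{sealed}.
\end{definition}

A sealed word contains neither $z$ nor $z^{\ast}$. An active interval of order $k$ has at most $2n_{k}$ cells, and there is no $z$ among the first $n_{k}$ of them.

Since $S$ and $\pi$ are locally invertible, Lemma \ref{cycle} can also be read backwards. So an active interval follows its cycle forwards in time until its wall is absorbed or deleted, and backwards in time until the moment its wall was released. At such moments it is sealed.

\subsection{Holds}

The next lemma describes every absorption, whether or not the absorbing block was meant to be there.\begin{lemma}
\label{hold}Suppose a block $B$ absorbs the letter of cell $p$ at time $t$. Then one of the following happens before $B$ is next open.

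(a) Without reaching a top, $B$ releases the same letter to $p$ at a time $t^{\prime}>t$. The idle letters following $p$, and the letter after them, are then what they were at time $t$.

(b) $B$ reaches a top. In this case the wall of $B$ begins an interval that is active at time $t$ and contains $p$.

In the meantime $p$ holds neither $z$ nor $z^{\ast}$.

Suppose moreover that $p$ was the wall of a sealed word of order $j$. Then in the meantime no cell of that word holds $z$ or $z^{\ast}$. In case (a), $T_{j}$ divides $t^{\prime}-t$. In case (b), the active interval contains the sealed word.

The same statements hold with time reversed and with absorption and release exchanged.
\end{lemma}

\begin{proof}
At time $t$ the block leaves a port $\xi$ of type $\beta$. If $\xi$ is not planned, the default applies. After a multiple of $T(|\xi|)$ steps $B$ is back with only its colour changed. The letter after its head is the same, so it releases the letter it absorbed.

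Now let $\xi=\beta_{i}$ be planned of order $k$. We show by downward induction on $i$ that $B$ either reaches a top or releases the letter after a multiple of $T_{k-1}$ steps. For $i=s$ this is what the instructions say. For $i<s$ the block goes to $\alpha_{i}$, where it either changes colour or absorbs another letter. In the second case it leaves $\beta_{i+1}$ or an unplanned port of length at least $n_{k}$. By induction or by (\ref{div}), it reaches a top or releases that letter after a multiple of $T_{k-1}$ steps. So, unless it reaches a top, $B$ leaves $\alpha_{i}$ and arrives at $\beta_{i}$, where it releases. The steps $\beta_{i}\mapsto\alpha_{i}$ and $\alpha_{i}\mapsto\beta_{i}$ together take a multiple of $L$. This completes the induction.

No calling letter was used, so $B$ was not open. The idle letters following the head of $B$, and the wall after them, cannot be changed by any other head. A cell that $B$ has absorbed or is using as tape holds a left letter, a barred letter or a letter $q^{+}$. This proves (a) and the statements about $z$ and $z^{\ast}$.

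A block at a top fills an interval that is in the cycle of Lemma \ref{cycle}. Following the cycle backwards, we see that this interval was active at time $t$. Its last letter was then $z$, so it contains any sealed word whose wall is $p$. This proves (b).

If $p$ was the wall of a sealed word of order $j$, then $\xi$ has $b>n_{j}$. If $\xi$ is not planned, $T_{j}$ divides $t^{\prime}-t$ by (\ref{div}). If $\xi$ is planned of order $k$, then $b\leq s_{k}<n_{k}$. So $j<k$ and $T_{j}$ divides $T_{k-1}$.

Finally, $\pi$ is an involution, and $g^{-1}$ agrees with $g$ on all the ports used above, tops excepted. So the argument applies with time reversed.
\end{proof}

We call the period described in Lemma \ref{hold} a \textbf{hold} of kind (a) or (b).

\begin{lemma}
\label{open}Every block is open at some later time.
\end{lemma}

\begin{proof}
Suppose $B$ is never open, so that its wall is never absorbed or deleted. Then its head is never in $P$ and never calling. A head in $P^{\prime}$ can move right only finitely often, and a halt of $M$ produces a calling letter. So by Lemma \ref{machine}(i), $B$ comes to a port, and from then on it goes from port to port.

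All these ports have type $\alpha$ or $\beta$. Hence $B$ never leaves a top, it releases a letter at every $\beta$ at which it arrives, and every $\alpha$ that it leaves is an $\alpha_{i}$ with $i\geq1$ or an $\alpha_{0}$ of colour $0$.

As in the previous proof, $B$ can go up through the ports $\beta_{i}$ only finitely often before it turns back. It then descends until it leaves $\alpha_{0}$, which must have colour $0$. Now it goes up again with colour $0$. It does not reach the top, so it turns back by ($\pi$2) or by a default step of type $\beta$. Both change the colour. It then descends and leaves $\alpha_{0}$ with colour $1$, a contradiction.
\end{proof}

\subsection{Cells that never change}

Let $Z\subset\mathbb{Z}$. A \textbf{gap} of $Z$ is a maximal interval $G$ disjoint from $Z$. Let $G^{+}$ be $G$ together with the $|G|$ cells that follow it, with $G^{+}=\mathbb{Z}$ if $G$ is infinite. Let $Z^{\prime}\subset Z$ be the set of cells that lie in no $G^{+}$. The operation $Z\mapsto Z^{\prime}$ is monotone. For a configuration $x$ put
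\[
Z(x)=\{p:x_{p-1}=x_{p}=z\}.
\]

\begin{lemma}
\label{confine}In every trajectory, each cell of $Z(x^{0})^{\prime\prime}$ holds $z$ at all times $t\geq0$.
\end{lemma}

\begin{proof}
Write $Z=Z(x^{0})$. We first claim that an interval $J$ that is active at a time $t\geq0$ lies in an interval that, at time $0$, is active or contains no $z$.

We use induction on $t$. Follow the cycle of $J$ backwards. Either we reach time $0$, or we reach a time $0\leq t^{\prime}<t$ at which its wall was released. Apply Lemma \ref{hold} backwards. In case (b), $J$ lies in an interval active at time $t^{\prime}$, and we use the induction hypothesis. In case (a), the wall was absorbed at an earlier time, and $J$ was active then. If that time is nonnegative we use the induction hypothesis. If it is negative, $J$ contains no $z$ at time $0$. This proves the claim.

In both cases of the claim, $J\subset G^{+}$ for a gap $G$ of $Z$. So no cell of $Z^{\prime}$ ever lies in an active interval. By Remark \ref{idle} and Lemma \ref{hold}, a cell of $Z^{\prime}$ holds an idle $z$ at all times $t\geq0$, except during holds of kind (a) in which it has been absorbed.

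Now suppose a block $B$ absorbs a cell $p$. By the proof of Lemma \ref{hold}, during a hold of kind (a) a block visits no ports of type $\alpha$ other than ports $\alpha_{i}$. At $\alpha_{i}$ the cells it is holding are among its last $i$ cells.

So if $B$ is at a port $\alpha_{i}$ of order $k$, its first $n_{k}+m+2$ cells lie in a gap $G$ of $Z^{\prime}$. The cell $p$ is at most $s_{k}<n_{k}$ cells further, so $p\in G^{+}$. If $B$ is at any other port, all of $B$ lies in a gap $G$ of $Z^{\prime}$, and again $p\in G^{+}$. Hence no cell of $Z^{\prime\prime}$ is ever absorbed.
\end{proof}

\begin{lemma}
\label{scripts}Every word $u$ has scripts of all sufficiently large lengths. Consequently the printer completes every stage.
\end{lemma}

\begin{proof}
Let $x^{0}$ have $zu$ in the cells $1,\dots,|u|+1$ and $z$ elsewhere. Every large $s$ belongs to $Z(x^{0})^{\prime\prime}$. Fix such an $s$, and delete the cells $1,2,\dots,s$ in turn. When the turn of cell $i$ comes, its letter is idle or a wall. If it is idle we delete it at once. If it is a wall we wait until the block is open, which happens by Lemma \ref{open}.

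Let $d_{i}$ be the waiting time, $y_{i}$ the deleted letter, and $x_{i}$ the contents of the cells $i+1,\dots,s$ at that moment. Lemma \ref{confine}, applied to the trajectory with only the first $i$ deletions, shows that $x_{i}$ is closed for $i<s$. This is a script.

Being a script is decidable, so each search of the printer succeeds.
\end{proof}

\subsection{Mixing and spectral properties}\label{proofs}

\begin{proof}
[Proof of Theorem \ref{main}]1) Let $u,v$ be words of equal length. Then $(u,v)=(u_{k},v_{k})$ for some $k$, and stage $k$ is completed by Lemma \ref{scripts}. Place the word (\ref{start}) in a background of $z$'s. It contains $u$, and by Lemma \ref{cycle} the same cells later contain $v$. Since $F$ commutes with the shift, it is transitive.

\bigskip

2) Fix $k$ and let $x_{-1}=x_{0}=z$. By continuity we may assume that $x$ equals $z$ outside a finite set. Call an active interval \textit{small} if its order is at most $k$. By (\ref{nk}) and Lemma \ref{machine},
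\begin{equation}
D(\xi)>T_{k}\quad\text{for every planned port }\xi\text{ of order greater than }k. \label{slow}
\end{equation}

Suppose first that cell $0$ lies in no small active interval at any time in $[0,T_{k}]$. It holds an idle $z$ until it is absorbed. A hold of kind (a) restores this $z$. A hold of kind (b) has order greater than $k$, so by (\ref{slow}) the block that absorbed the cell does not arrive at its next port by time $T_{k}$. In all cases cell $0$ does not hold $z^{\ast}$ at time $T_{k}$.

Otherwise, among the small intervals that contain $0$ and are active at some time in $[0,T_{k}]$, choose one, $J$, whose wall is furthest to the left. Let $j\leq k$ be its order. Suppose the wall of $J$ is absorbed or released at a time in $[0,T_{k})$, with $J$ sealed, in a hold of kind (b). The corresponding active interval contains $J$ and begins further left, so its order is greater than $k$.

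Follow the cycle of $J$ backwards, and suppose we meet a release of its wall at a time in $[0,T_{k})$. The hold that ends there cannot have been in progress at time $0$, since $J$ would then contain no $z$ at time $0$. A hold of kind (b) would have been in progress at time $0$, by (\ref{slow}). So the hold is of kind (a) and began at a nonnegative time, when $J$ was active. Continuing in this way, we find that $J$ is active at time $0$.

Now follow $J$ forwards from time $0$. It runs through its cycle, except when its wall is absorbed. A hold of kind (a) delays it by a multiple of $T_{j}$ and changes nothing else in it. A hold of kind (b) is still in progress at time $T_{k}$, by (\ref{slow}). If a hold is in progress at time $T_{k}$, then $J$ contains no $z^{\ast}$. If not, $J$ has made $T_{k}$ steps of its cycle, less a multiple of $T_{j}$. Since $N_{j}$ divides $T_{j}$ and $T_{j}$ divides $T_{k}$, it carries the same word as at time $0$. So cell $0$ holds $z$.

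\bigskip

3) Let $\mu$ be a Bernoulli measure of full support. Let $Y$ be a stationary random subset of $\mathbb{Z}$ that is almost surely nonempty. By the ergodic theorem, the gap of $Y$ containing $-i$, if there is one, has length $o(i)$. So almost surely
\begin{equation}
(Y\cup\lbrack-K,0])^{\prime}\supset\lbrack-K/2,0]\quad\text{for all large }K. \label{fill}
\end{equation}

Let $x$ have law $\mu$, and let $x^{(K)}$ be $x$ with the cells $[-K-1,0]$ overwritten by $z$. The law of $x^{(K)}$ is absolutely continuous with respect to $\mu$. By (\ref{fill}) for $Y=Z(x)$ and monotonicity, almost surely
\[
Z(x^{(K)})^{\prime}\supset Z(x)^{\prime}\cup\lbrack-K/2,0]\quad\text{for all large }K.
\]
Hence $0\in Z(x)^{\prime}$ with positive probability, and by ergodicity of the shift $Z(x)^{\prime}$ is almost surely nonempty. Now (\ref{fill}) for $Y=Z(x)^{\prime}$ shows that almost surely $0\in Z(x^{(K)})^{\prime\prime}$ for all large $K$. So $0\in Z(x)^{\prime\prime}$ with positive probability.

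Almost surely, then, $Z(x)^{\prime\prime}$ is unbounded in both directions. If $p<p^{\prime}$ belong to it, Lemma \ref{confine} and Remark \ref{idle} show that $x_{(p,p^{\prime}]}$ is a closed word and evolves as one. Closed words are periodic, so $F$ is $\mu$-locally periodic.
\end{proof}

\bigskip

\begin{proof}
[Proof of Corollary \ref{cor}]Let $d=1$. A transitive CA is weakly mixing \cite{Moothathu}. The uniform measure is invariant, so Theorem \ref{gr} gives $\mu$-equicontinuity and discrete rational spectrum. The set of $x$ with $(F^{t}x)_{0}=z$ for all $t\geq0$ is mapped into itself by $F$. Its measure is less than one, and we have just seen that it is positive. So $F$ is not ergodic.

For $d>1$, apply $F$ to every line parallel to the first axis. A cylinder involves finitely many lines, and finite powers of a weakly mixing system are weakly mixing. So the resulting CA is weakly mixing. It is $\mu$-locally periodic because each line is, so Theorem \ref{gr} applies again. It has $F$ as a factor, so it is neither mixing nor ergodic.
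\end{proof}

\begin{remark}
A transitive CA is sensitive, so $F$ has no equicontinuity points. Thus Gilman's intermediate class, the $\mu$-equicontinuous CA without equicontinuity points, contains a reversible CA for the uniform measure.

The alphabet of $F$ is computable, but we have not tried to make it small. The construction does not decide whether an ergodic CA must be mixing for the uniform measure, or whether a strongly transitive CA must be mixing \cite{KKP}.
\end{remark}

\end{document}
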